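# Sharp Sobolev and Onofri inequalities on finite cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Ivanisvili proved that the log-Sobolev constant of the $n$-cycle, $n\ge4$, is half its spectral gap. This is the case $q=2$ of a scale of Sobolev inequalities indexed by $q\in[1,\infty]$. We prove that for $n\ge5$ the spectral gap gives the sharp constant on the entire scale, including the exponential (Onofri) endpoint. For $n=4$ it does so exactly when $q\le3$. We also prove that, for every conservative Dirichlet form on a probability space, the inequality at any exponent implies those at all smaller exponents with no loss in the constant. Finally, we strengthen in the same sense the word-length log-Sobolev inequality of Yao and of Xie and Zhang.

## 1. Introduction

For a bounded real function $f$ on a probability space with expectation $\langle\cdot\rangle$, put

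$$
N_q(f)=\frac{\|f\|_q^2-\|f\|_2^2}{q-2}\quad(1\le q<\infty,\ q\ne2),
$$

$$
N_2(f)=\tfrac12\operatorname{Ent}(f^2),\qquad N_\infty(f)=2\log\langle e^{f-\langle f\rangle}\rangle ,
$$

where $\operatorname{Ent}(g)=\langle g\log g\rangle-\langle g\rangle\log\langle g\rangle$. Given an energy $\mathcal E$, let $s_q(\mathcal E)$ be the largest constant $s$ such that

$$
s\,N_q(f)\le\mathcal E(f)\quad\text{for all }f .
$$

For a Dirichlet form, $s_1$ is the spectral gap and $s_2$ is twice the log-Sobolev constant. The exponents $2<q<\infty$ give Sobolev inequalities, and $q=\infty$ gives the Onofri inequality.

Equip $C_n=\mathbb Z/n\mathbb Z$ with the uniform probability measure. Write $\hat f_k=\frac1n\sum_jf_je^{-2\pi ijk/n}$, and for $k\in C_n$ let $|k|$ be the distance from $k$ to $0$. The nearest-neighbour and word-length energies are

$$
\mathcal E_n(f)=\tfrac12\langle(f_{j+1}-f_j)^2\rangle,\qquad
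\mathcal P_n(f)=\sum_{k\in C_n}|k|\,|\hat f_k|^2 .
$$

Both are Dirichlet forms of reversible Markov chains; the jump rates of $\mathcal P_n$ are given in [XZ, §1]. Their spectral gaps are $\lambda_n=1-\cos(2\pi/n)$ and $1$.

### Previously known results

- Frank and Ivanisvili [FI] proved $s_2(\mathcal E_n)=\lambda_n$ for all $n\ge4$. Earlier work covered even $n$ [CS], $n=5$ [CLS], and odd $n$ with $7\le n\le21$ [FF].
- Yao [Y] and, independently, Xie and Zhang [XZ] proved the stronger statement $s_2(\mathcal P_n)=1$ for $n\ge4$.
- Xie and Zhang added a quartic remainder to these log-Sobolev inequalities. Chen, Lam and Lu [CLL] found its best constant uniform in $n$. Such remainders are a different kind of refinement, which we do not pursue.

The range $1\le q<2$ follows from $q=2$ by Beckner's hypercontractivity argument [B1]. Monotonicity of Beckner inequalities for exponents in $[1,2]$ is proved in [LLWW]. On the continuous circle, the sharp inequalities for $q>2$ and $q=\infty$ are classical; see [B2, DEJ]. To our knowledge, the results below are new for $q>2$.

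### New results

**Theorem 1.** *If $n\ge5$, then $s_q(\mathcal E_n)=\lambda_n$ for every $q\in[1,\infty]$. In particular, all $f:C_n\to\mathbb R$ satisfy the sharp inequalities*

$$
\|f\|_q^2\le\|f\|_2^2+\frac{q-2}{\lambda_n}\,\mathcal E_n(f)\qquad(2<q<\infty),
$$

$$
\log\langle e^f\rangle\le\langle f\rangle+\frac{1}{2\lambda_n}\,\mathcal E_n(f). \tag{1}
$$

*Moreover, $s_q(\mathcal E_4)=\lambda_4$ if and only if $q\le3$, and $s_q(\mathcal E_3)=\lambda_3$ if and only if $q=1$.*

The case $q=2$ is the main theorem of [FI]. The next theorem shows that every case $q>2$ implies it. The four-cycle shows that the converse implication fails in general.

Call $\mathcal E\ge0$ a *Markov energy* if it is defined on a set of bounded measurable functions closed under composition with Lipschitz maps $\psi:\mathbb R\to\mathbb R$, and

$$
\mathcal E(\psi\circ f)\le\operatorname{Lip}(\psi)^2\,\mathcal E(f).
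$$

Every conservative symmetric Dirichlet form, restricted to the bounded functions in its domain, is an example.

**Theorem 2.** *For every Markov energy on a probability space, $q\mapsto s_q$ is nonincreasing on $[1,\infty]$, and $s_\infty=\lim_{q\to\infty}s_q$.*

**Theorem 3.** *For each $n\ge4$ there is a finite number $q_n$ such that $s_q(\mathcal P_n)=1$ if and only if $1\le q\le q_n$. Moreover:*

*(a) $q_4=3$;*

*(b) $q_n\ge4$ for all $n\ge5$;*

*(c) $q_n\ge q$ whenever $q\ge4$ is an even integer and $n\ge q^{2q}$. In particular, $q_n\to\infty$.*

In this notation, the theorem of Yao and Xie–Zhang says that $q_n\ge2$. We do not determine $q_n$ exactly for $n\ge5$.

The proofs do not use the earlier log-Sobolev theorems. Apart from textbook facts, the only external input is the Lieb–Beckner inequality on the circle, used for Theorem 3(c).

## 2. Monotonicity in the exponent

For bounded $u\ne0$ we have

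$$
\partial_q\|u\|_q^2=\frac2{q^2}\|u\|_q^{2-q}\operatorname{Ent}(|u|^q)\in[0,\|u\|_\infty^2].
$$

The number $N_q(u)$ is the average of this derivative between $2$ and $q$. Hence $N_q(u)$ is jointly continuous on $[1,\infty)\times L^\infty$. Since $\operatorname{Ent}((1+\varepsilon g)^q)=\frac12q^2\varepsilon^2\operatorname{Var}g+O(\varepsilon^3)$, we also get

$$
N_q(c+g)\to\operatorname{Var}g\qquad(|c|\to\infty), \tag{2}
$$

uniformly when $q$ and $\|g\|_\infty$ stay bounded.

The key observation is that $N_q(u)$ increases with $q$ at any nonnegative $u$ that is stationary under the addition of constants.

**Lemma 4.** *Let $1<q<\infty$, $q\ne2$. Let $u\ge0$ be bounded and not almost surely constant. If $\frac{d}{dc}N_q(u+c)=0$ at $c=0$, then $\partial_qN_q(u)>0$.*

*Proof.* By homogeneity assume $\langle u^q\rangle=1$. The hypothesis then reads $\langle u^{q-1}\rangle=\langle u\rangle$, and

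$$
(q-2)^2\,\partial_qN_q(u)=\frac{2(q-2)}q\langle u^q\log u\rangle+\langle u^2\rangle-1 .
$$

The right side equals $\langle H(u)\rangle$, where

$$
H(x)=\frac{2(q-2)}q x^q\log x+x^2-1-\alpha(x^q-1)+\beta(x^{q-1}-x)
$$

and $\alpha,\beta$ are arbitrary. Choose

$$
\alpha=\frac{4(q-1)}{q^2}+\frac{2(q-2)^2}{q(q-1)},\qquad \beta=\frac{2(q-2)}{q-1}.
$$

Then $H(1)=H'(1)=0$. With $h(y)=y-1-\log y$, differentiation gives

$$
H''(x)=2x^{q-2}\left[h(x^{2-q})+(q-2)^2h(1/x)\right].
$$

This is positive for $0<x\ne1$. Since $H$ is continuous at $0$, it is positive on $[0,\infty)\setminus\{1\}$. Thus $\langle H(u)\rangle>0$. ∎

*Proof of Theorem 2.* Fix $f$ in the domain of $\mathcal E$, and set

$$
\mathcal K=\{\psi\circ f:\operatorname{Lip}(\psi)\le1\},\qquad S_q=\sup_{u\in\mathcal K}N_q(u)\quad(q<\infty).
$$

The set $\mathcal K$ is closed under adding constants and taking absolute values, and $\mathcal E\le\mathcal E(f)$ on it. Its subset $\mathcal K_0$ of mean-zero functions is compact in $L^\infty$ by the Arzelà–Ascoli theorem.

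By (2), the map $(q,g,c)\mapsto N_q(c+g)$ extends continuously to $[1,\infty)\times\mathcal K_0\times[-\infty,\infty]$, with value $\operatorname{Var}g$ at $c=\pm\infty$. In particular, $S_q$ is continuous in $q$.

*Finite exponents.* Let $[p,r]$ be contained in $(1,2)$ or in $(2,\infty)$. Let $(q,g,c)$ maximize the extended map on $[p,r]\times\mathcal K_0\times[-\infty,\infty]$.

If $c=\pm\infty$, or if $|c+g|$ is constant, the value does not depend on $q$, so the maximum is also attained at exponent $r$. Otherwise, $u=|c+g|$ is a nonconstant maximizer of $N_q$ on $\mathcal K$. Lemma 4 applies to $u$ and forces $q=r$.

In both cases $S_p\le S_r$. By continuity, $S_q$ is nondecreasing on $[1,\infty)$. Therefore, for $1\le p<r<\infty$,

$$
s_rN_p(f)\le s_rS_p\le s_rS_r\le\mathcal E(f).
$$

Since $f$ is arbitrary, $s_p\ge s_r$.

*The endpoint.* Let $s=\lim_{q\to\infty}s_q$. If $\langle g\rangle=0$, then as $q\to\infty$,

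$$
\|q+g\|_q^2=q^2\langle(1+g/q)^q\rangle^{2/q}=q^2+2q\log\langle e^g\rangle+o(q).
$$

So $N_q(q+g)\to N_\infty(g)$. As $\mathcal E(q+g)=\mathcal E(g)$, we obtain $s_\infty\ge s$.

Conversely, let $0<\sigma<s_\infty$, fix $f$ as above, and put $B=\mathcal E(f)/\sigma$. Then $\log\langle e^{tg}\rangle\le Bt^2/2$ for all $g\in\mathcal K_0$ and real $t$.

To bound $S_q$ it suffices to consider nonnegative functions $c+g$ with $g\in\mathcal K_0$. Then $c\ge0$ and $|g|\le M:=2\|f\|_\infty$. If $c\le q^{2/3}$, then

$$
(q-2)N_q(c+g)\le(c+M)^2-c^2=O(q^{2/3}).
$$

If $c>q^{2/3}$, then $\|c+g\|_q^2\le c^2\langle e^{qg/c}\rangle^{2/q}\le c^2e^{Bq/c^2}$, so

$$
(q-2)N_q(c+g)\le c^2(e^{Bq/c^2}-1)\le Bq\,e^{Bq^{-1/3}}.
$$

Thus $\limsup_{q\to\infty}S_q\le B$. Monotonicity of $S_q$ gives $N_p(f)\le B$ for every finite $p$. Hence $s\ge\sigma$, and so $s\ge s_\infty$. ∎

## 3. A third-moment estimate

Third-moment bounds are central in [FI]. Counting Fourier resonances and applying a weighted Cauchy–Schwarz inequality is the method of [XZ], refined in [CLL]. We need a version with a separate weight for each frequency.

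For a real mean-zero function $w$ on $C_n$, write

$$
W=\|w\|_2^2,\qquad W_m=\sum_{|k|=m}|\hat w_k|^2\quad(1\le m\le n/2).
$$

**Lemma 5.** *If $n\ge5$, then*

$$
\langle w^3\rangle^2\le W^2\sum_{2\le m\le n/2}b_mW_m,\qquad
b_m=\begin{cases}5m-\frac{11}4,&m<n/2,\\[2pt] \frac92(m-1),&m=n/2.\end{cases}
$$

*Proof.* Put $y_m=\sqrt{W_m/2}$. Then $|\hat w_{\pm m}|=y_m$ for $m<n/2$, and $|\hat w_{n/2}|=\sqrt2\,y_{n/2}$ for even $n$. Expanding $\langle w^3\rangle$ in Fourier series gives

$$
|\langle w^3\rangle|\le
6\!\!\sum_{k+l=m<n/2}\!\!y_ky_ly_m
+2\!\!\sum_{\substack{k+l+m=n\\k,l,m<n/2}}\!\!y_ky_ly_m
+6\sqrt2\!\!\sum_{k+l=n/2}\!\!y_ky_ly_{n/2}. \tag{3}
$$

The sums run over ordered tuples of positive integers, and the last is absent for odd $n$.

In the rest of this proof, $|k+l|=\min(k+l,\,n-k-l)$. For $1\le k,l\le n/2$ with $|k+l|\ge2$, define

$$
\omega_{kl}=\begin{cases}1,&k+l\le n/2,\\ 1/2,&k+l>n/2,\ \min(k,l)=1,\\ 1/3,&k+l>n/2,\ \min(k,l)\ge2.\end{cases}
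$$

Set $\omega_{kl}=0$ if $|k+l|\le1$, and $y_0=0$. We claim that

$$
|\langle w^3\rangle|\le6\sum_{k,l}\omega_{kl}\,y_ky_ly_{|k+l|}. \tag{4}
$$

The pairs with $k+l<n/2$ give the first term of (3).

In a triple from the second term, any two entries sum to more than $n/2$, so at most one entry equals $1$. Hence $\omega_{kl}+\omega_{lm}+\omega_{mk}=1$. By symmetry, the pairs with $k,l<n/2<k+l$ give exactly the second term.

Finally, let $n=2M$ and $\Sigma=\sum_{k+l=M}y_ky_ly_M$. The pairs with $k+l=M$ contribute $6\Sigma$ to (4). The pairs $(k,M)$ and $(M,k)$ contribute

$$
6\Big(y_1y_{M-1}+\frac23\sum_{k=2}^{M-2}y_ky_{M-k}\Big)y_M\ge3\Sigma .
$$

Since $9>6\sqrt2$, this proves (4).

Let $\nu_m=\sum_{|k+l|=m}\omega_{kl}^2$. Since $\sum_{k,l}y_k^2y_l^2=W^2/4$, the Cauchy–Schwarz inequality in (4) gives

$$
\langle w^3\rangle^2\le\tfrac92W^2\sum_{m\ge2}\nu_mW_m .
$$

If $m=n/2$, then $\nu_m=m-1$. If $m<n/2$, there are $m-1$ pairs with sum $m$ and at most $m+1$ pairs with sum $n-m$. At most two of the latter contain a $1$. Hence $\nu_m\le(m-1)+\frac12+\frac{m-1}9=\frac29b_m$. ∎

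Let $(Lf)_j=2f_j-f_{j-1}-f_{j+1}$. Its eigenvalues are $\mu_k=2-2\cos(2\pi k/n)$. We have $\mu_1=2\lambda_n$ and $\langle fLf\rangle=2\mathcal E_n(f)$.

**Lemma 6.** *If $n\ge6$ and $2\le m\le n/2$, then $b_m\le12(\mu_1^{-1}-\mu_m^{-1})$.*

*Proof.* For $n=6$ we have $(\mu_1,\mu_2,\mu_3)=(1,3,4)$. The two claims are $7.25\le8$ and $9\le9$.

For $n=7$ we have $\mu_1<0.76$, $\mu_2>2$ and $\mu_3>3.5$. The right sides exceed $9$ and $12.3$, whereas $b_2=7.25$ and $b_3=12.25$.

For $n\ge8$, use $\mu_m/\mu_1\ge4\cos^2(\pi/n)\ge2+\sqrt2$ and $\mu_1\le4\pi^2/n^2$. These give

$$
12(\mu_1^{-1}-\mu_m^{-1})\ge\frac{6\sqrt2}{4\pi^2}\,n^2>0.214\,n^2 .
$$

For $n=8$ this exceeds $13.5=\max_m b_m$. For $n\ge9$ it exceeds $2.5n-5.25\ge\max_m b_m$. ∎

## 4. The Onofri inequality for $n\ge5$

We now prove (1). It says that $s_\infty(\mathcal E_n)\ge\lambda_n=s_1(\mathcal E_n)$, so together with Theorem 2 it proves Theorem 1 for $n\ge5$.

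Write $\mu=\mu_1$ and

$$
J(g)=\frac1{2\mu}\langle gLg\rangle+\langle g\rangle-\log\langle e^g\rangle .
$$

We must show $J\ge0$. The functional is invariant under adding constants. On mean-zero functions it satisfies $J(g)\ge\frac12\|g\|_2^2-\max g$, so it attains its minimum. A minimizer normalized by $\langle e^g\rangle=1$ solves

$$
Lg=\mu(e^g-1). \tag{5}
$$

Since $J$ vanishes on constants, it suffices to show that some minimizer is constant.

### 4.1. The case $n\ge6$

We show that every solution of (5) is constant. The argument is a discrete version of the rigidity proof on the circle in [DEJ]. Pairing an Euler–Lagrange equation with the cycle Laplacian is also used in [Y]. Here we keep a quartic gain from the trapezoid rule, which absorbs the cubic error caused by the lack of a chain rule.

We first record a scalar inequality. For real $d\ne0$ and $\eta=2d\tanh(d/2)$,

$$
d^2>\eta+\eta^2/12 . \tag{6}
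$$

Indeed, with $\tau=\tanh(|d|/2)$, this is equivalent to $\operatorname{artanh}\tau>\tau/(1-\tau^2/3)$. The two sides are $\sum_{k\ge0}\tau^{2k+1}/(2k+1)$ and $\sum_{k\ge0}\tau^{2k+1}/3^k$. We have $2k+1\le3^k$, strictly for $k\ge2$.

Suppose that $g$ is a nonconstant solution of (5). Put

$$
w=e^g-1,\quad d_j=g_{j+1}-g_j,\quad a_j=\tfrac12(e^{g_j}+e^{g_{j+1}}),\quad \eta_j=2d_j\tanh(d_j/2).
$$

Then $\langle w\rangle=0$, $a_j>0$ and $\langle a\rangle=1$. Also $a_j\eta_j=d_j(w_{j+1}-w_j)$, so summation by parts gives

$$
\langle a\eta\rangle=\langle wLg\rangle=\mu W .
$$

By (6) and the Cauchy–Schwarz inequality $\langle a\eta^2\rangle\ge\langle a\eta\rangle^2$,

$$
\langle ad^2\rangle>\mu W+\frac{\mu^2}{12}W^2. \tag{7}
$$

We now compute the left side exactly. Equation (5) reads $d_{j-1}-d_j=\mu w_j$, so

$$
a_j=1+\frac{d_{j-1}-d_{j+1}}{2\mu}.
$$

Expanding the cube and shifting indices gives

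$$
\mu^3\langle w^3\rangle=\langle(d_{j-1}-d_j)^3\rangle=3\langle d_j^2(d_{j-1}-d_{j+1})\rangle .
$$

Moreover, $\langle d^2\rangle=\langle gLg\rangle=\mu^2\sum_mW_m/\mu_m$. Therefore

$$
\langle ad^2\rangle=\mu^2\sum_m\frac{W_m}{\mu_m}+\frac{\mu^2}6\langle w^3\rangle .
$$

Insert this in (7) and set $Q=12\sum_{m\ge2}(\mu_1^{-1}-\mu_m^{-1})W_m$. We obtain

$$
2\langle w^3\rangle>W^2+Q\ge2W\sqrt Q .
$$

But Lemmas 5 and 6 give $\langle w^3\rangle\le W\sqrt Q$, a contradiction. ∎

### 4.2. The case $n=5$

Here $\mu=(5-\sqrt5)/2$, so $\mu^2=5\mu-5$ and $1.38<\mu<1.382$.

Take a mean-zero minimizer and replace its Fourier coefficients by their moduli. This preserves the mean and the energy. It does not decrease any moment $\langle g^k\rangle$, so it does not decrease $\langle e^g\rangle$. Hence there is a minimizer with $g_{-j}=g_j$ and $g_0=\max g$.

Normalize it to satisfy (5), and put $x=g_0-g_1\ge0$ and $y=g_1-g_2$. Then

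$$
\mu e^{g_0}=\mu+2x,\qquad \mu e^{g_1}=\mu+y-x,\qquad \mu e^{g_2}=\mu-y .
$$

The first two equations give

$$
y=T(x):=x-\mu+(\mu+2x)e^{-x}.
$$

The first and third then give $\Phi(x)=1$, where

$$
\Phi(x)=\frac{(\mu-T(x))\,e^{x+T(x)}}{\mu+2x}.
$$

We have $T(0)=0$ and $\Phi(0)=1$. It therefore suffices to prove that $\Phi'<0$ on $(0,\infty)$, since this forces $x=y=0$.

Differentiation gives $\Phi'=-e^{T-x}(\mu+2x)^{-2}\,\Psi$, where

$$
\Psi=e^{2x}\big[(2-\mu-2x)(\mu-T)+(\mu+2x)T'\,(1-\mu+T)\big].
$$

Substituting $T$ and using $\mu^2=5\mu-5$, we find

$$
\begin{aligned}
\Psi(x)={}&(4x^2-6\mu x+20-15\mu)e^{2x}\\
&+\big(-4x^3+(8+4\mu)x^2+(33\mu-35)x+25\mu-35\big)e^x\\
&-8x^3+(8-12\mu)x^2+(30-22\mu)x+15-10\mu .
\end{aligned}
$$

Write $\Psi(x)=\sum_kc_kx^k/k!$. Then $c_0=c_1=0$, and the next coefficients are as follows. The last column uses only $\mu<1.382$.

| $k$ | $c_k$ | lower bound for $c_k/k!$ |
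|---|---|---|
| 2 | $15-9\mu$ | $1.28$ |
| 3 | $44-44\mu$ | $-2.81$ |
| 4 | $337-227\mu$ | $0.97$ |
| 5 | $990-690\mu$ | $0.30$ |
| 6 | $2715-1769\mu$ | $0.37$ |
| 7 | $7152-4184\mu$ | $0.27$ |

For $k\ge4$,

$$
\begin{aligned}
c_k={}&2^k\big[k(k-1)-3\mu k+20-15\mu\big]\\
&+\big[25\mu-35+(33\mu-35)k+(8+4\mu)k(k-1)\big]-4k(k-1)(k-2).
\end{aligned}
$$

If $k\ge8$, the first bracket is at least $k^2-5.2k-1\ge2k$ and the second is positive. Thus $c_k>2k\,2^k-4k^3>0$.

It follows that $\Psi(x)\ge x^2p(x)$ for $x\ge0$, where

$$
p(x)=1.28-2.81x+0.97x^2+0.30x^3+0.37x^4+0.27x^5 .
$$

We have exactly $p(0.7)=0.0254159$ and $p'(0.7)=-0.179225$. Also $p''\ge1.94$ on $[0,\infty)$. With $\delta=|x-0.7|$, Taylor's formula yields

$$
p(x)\ge0.025-0.18\,\delta+0.97\,\delta^2>0,
$$

because $0.18^2<4\cdot0.025\cdot0.97$. Hence $\Phi'<0$ on $(0,\infty)$. This completes the proof of (1). ∎

## 5. The cycles $C_4$ and $C_3$

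On $C_4$ we have $\lambda_4=1$ and $\mathcal E_4=\mathcal P_4$. Let $\chi_j=(-1)^j$.

*The inequality on $C_4$ for $q\le3$.* By Theorem 2 it suffices to treat $q=3$, and we may assume $f\ge0$. Write $f=a+v+t\chi$, where $a\ge0$ is constant and $v$ has frequencies $\pm1$. After a rotation, $t\ge0$. Put $r=\|v\|_2$ and normalize

$$
\|f\|_2^2+\mathcal E_4(f)=a^2+2r^2+3t^2=1 .
$$

Since $\langle v^3\rangle=0$ and $\langle v^2\chi\rangle\le r^2$,

$$
\langle f^3\rangle\le a^3+3at^2+3r^2(a+t)=\tfrac32(a+t)-\tfrac12(a+t)^3-4t^3\le1 .
$$

This is the inequality $N_3(f)\le\mathcal E_4(f)$.

*Failure in the remaining cases.* For small mean-zero $w$ and finite $q$, Taylor expansion gives

$$
N_q(1+w)=\langle w^2\rangle+(q-1)\Big[\frac{\langle w^3\rangle}3+\frac{q-3}{12}\langle w^4\rangle-\frac{q-1}4\langle w^2\rangle^2\Big]+O(\|w\|_\infty^5).
$$

On $C_4$ take $v=(\sqrt2,0,-\sqrt2,0)$, so that $v^2=1+\chi$, and let $w=\varepsilon v+\frac{q-1}2\varepsilon^2\chi$. Then

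$$
N_q(1+w)-\mathcal E_4(w)=\frac{(q-1)(q-3)}6\,\varepsilon^4+O(\varepsilon^5).
$$

This is positive for $q>3$ and small $\varepsilon>0$.

On $C_3$ take $w=\varepsilon(2,-1,-1)$. Then $\mathcal E_3(w)=\lambda_3\langle w^2\rangle$ and $\langle w^3\rangle=2\varepsilon^3$, so $s_q(\mathcal E_3)<\lambda_3$ for $q>1$.

In both cases, failure at $q=\infty$ follows from Theorem 2. This completes the proof of Theorem 1 and proves Theorem 3(a). ∎

## 6. The word-length energy

### 6.1. The threshold is finite

By Theorem 2 and the continuity of $N_q(f)$ in $q$, the set $\{q<\infty:s_q(\mathcal P_n)=1\}$ is a closed interval starting at $1$. Since $s_q\to s_\infty$, it is bounded provided $s_\infty(\mathcal P_n)<1$.

For small $r>0$ take

$$
G_j=-\log|1-re^{2\pi ij/n}|^2=2\sum_{k\ge1}\frac{r^k}k\cos\frac{2\pi jk}n .
$$

The Fourier series of the Poisson kernel gives

$$
\langle e^G\rangle=\frac{1+r^n}{(1-r^2)(1-r^n)}.
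$$

Up to errors $O(r^{n+1})$, we have $\langle G\rangle=\frac2nr^n$ and $\hat G_k=\frac{r^k}k+\frac{r^{n-k}}{n-k}$ for $1\le k\le n/2$. The terms of order below $r^n$ cancel in the following difference, leaving

$$
N_\infty(G)-\mathcal P_n(G)=4r^n\Big(1-\sum_{n/2<j\le n}\frac1j-\frac{\mathbf 1_{\{n\text{ even}\}}}n\Big)+O(r^{n+1}).
$$

The bracket subtracts $\lfloor n/2\rfloor+1$ fractions from $1$. Each is at most $1/(\lfloor n/2\rfloor+1)$, and $1/n$ is strictly smaller. So the bracket is positive, and $s_\infty(\mathcal P_n)<1$.

### 6.2. Proof of Theorem 3(b)

Let $n\ge5$ and $f=a+w$ with $\langle w\rangle=0$. Put $R=\sum_{m\ge2}(m-1)W_m$, so that $\mathcal P_n(f)=W+R$. We must prove $\langle f^4\rangle\le(a^2+3W+2R)^2$, that is,

$$
4a\langle w^3\rangle+\langle w^4\rangle\le4a^2R+(3W+2R)^2 .
$$

Since $b_m\le\frac{29}4(m-1)$, Lemma 5 gives $4a\langle w^3\rangle\le4a^2R+\frac{29}4W^2$. It remains to show

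$$
\langle w^4\rangle\le\tfrac74W^2+12WR+4R^2. \tag{8}
$$

As in [FI], write $w=v+z$, where $v$ has frequencies $\pm1$ and $z$ has frequencies $|k|\ge2$. Put $r=\|v\|_2$ and $t=\|z\|_2$. Then $v_j=\sqrt2\,r\cos\vartheta_j$ with $\vartheta_j=2\pi j/n+\vartheta_0$, and

$$
v^2=r^2(1+\cos2\vartheta),\qquad v^3=\frac{r^3}{\sqrt2}(3\cos\vartheta+\cos3\vartheta),\qquad\langle v^4\rangle=\tfrac32r^4 .
$$

We have $2|\hat z_3|^2\le R$, including when $n=5$ or $6$. Hence

$$
4\langle v^3z\rangle\le2r^3\sqrt R\le\tfrac14r^4+4r^2R .
$$

Next,

$$
|\langle z^2\cos2\vartheta\rangle|\le\sum_{k\ne0,-2}|\hat z_k||\hat z_{k+2}|\le\tfrac12W_2+\sum_{m\ge3}W_m\le\tfrac12R,
$$

so $\langle v^2z^2\rangle\le r^2(t^2+R/2)$.

If $z\ne0$, set $\sigma=R/t^2-\frac12>0$ and $\rho_k=|k|-\frac32+\sigma$. By convexity, $\sum_{|k|\ge2}\rho_k^{-2}\le2\int_\sigma^\infty x^{-2}\,dx=2/\sigma$. The Hausdorff–Young and Hölder inequalities give

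$$
\langle z^4\rangle\le\Big(\sum_k|\hat z_k|^{4/3}\Big)^3\le\frac2\sigma\Big(\sum_{|k|\ge2}\rho_k|\hat z_k|^2\Big)^2=8Rt^2-4t^4 .
$$

The resulting bound also holds for $z=0$.

Expand $(v+z)^4$ and use $4vz^3\le\frac53v^2z^2+\frac{12}5z^4$. We obtain

$$
\langle w^4\rangle\le\tfrac74r^4+r^2\big(\tfrac{23}3t^2+\tfrac{47}6R\big)+\tfrac{17}5(8Rt^2-4t^4).
$$

Since $t^2\le R$, the middle term is at most $r^2(\frac72t^2+12R)$. The last term is at most $\frac74t^4+12t^2R+4R^2$, because the difference equals $(2R-3.8t^2)^2+0.91t^4$. As $W=r^2+t^2$, these bounds add up to (8). ∎

### 6.3. Proof of Theorem 3(c)

We use the sharp fractional Sobolev inequality on the circle $\mathbb T$ with normalized measure. It is the dual of Lieb's sharp Hardy–Littlewood–Sobolev inequality [L], in the form given by Beckner [B2]. For $q>2$ and every trigonometric polynomial $F=\sum_kc_ke^{ik\theta}$,

$$
\|F\|_{L^q(\mathbb T)}^2\le\sum_{k\in\mathbb Z}\gamma_{|k|}|c_k|^2,\qquad
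\gamma_m=\prod_{j=0}^{m-1}\frac{j+1-1/q}{j+1/q}. \tag{9}
$$

Here $\gamma_0=1$, $\gamma_1=q-1$ and $\gamma_2-\gamma_1=(q-2)\frac{q-1}{q+1}$. The increments decrease, since

$$
\frac{\gamma_{m+2}-\gamma_{m+1}}{\gamma_{m+1}-\gamma_m}=\frac{m+1-1/q}{m+1+1/q}.
$$

Thus, for $q\ge4$ and $m\ge2$,

$$
\gamma_m\le1+(q-2)m-\frac{2(q-2)}{q+1}(m-1)\le1+(q-2)m-\tfrac25m. \tag{10}
$$

Let $q\ge4$ be even and $n\ge q^{2q}$. Replacing $\hat f_k$ by $|\hat f_k|$ preserves $\|f\|_2$ and $\mathcal P_n(f)$ and does not decrease $\|f\|_q$. So assume $\hat f_k\ge0$ and $f\ne0$.

Define $F=\sum_{-n/2\le k\le n/2}c_ke^{ik\theta}$ by $c_k=\hat f_k$, except that $c_{\pm n/2}=\frac12\hat f_{n/2}$ for even $n$. Then $f_j=F(2\pi j/n)$ and

$$
\|f\|_q^q=\sum_{k_1+\dots+k_q\in n\mathbb Z}c_{k_1}\cdots c_{k_q}.
$$

The tuples with sum zero contribute $\|F\|_{L^q(\mathbb T)}^q$. In particular, $\|F\|_{L^q(\mathbb T)}\le\|f\|_q$.

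Every other tuple has $\sum_i|k_i|\ge n$ and $\max_i|k_i|\le n/2$. It therefore has at least two entries of modulus at least $K=n/(2(q-1))$. Let $h$ be the part of $f$ with frequencies $|k|\ge K$. All coefficients are nonnegative, so

$$
\|f\|_q^q\le\|F\|_{L^q(\mathbb T)}^q+\binom q2\langle h^2f^{q-2}\rangle .
$$

Hölder's inequality and division by $\|f\|_q^{q-2}$ give

$$
\|f\|_q^2\le\|F\|_{L^q(\mathbb T)}^2+\binom q2\|h\|_q^2. \tag{11}
$$

By the Hausdorff–Young and Hölder inequalities, and comparison with an integral,

$$
\|h\|_q^2\le\Big(\sum_{|k|\ge K}|k|^{-q/(q-2)}\Big)^{(q-2)/q}\mathcal P_n(h)\le q(K-1)^{-2/q}\,\mathcal P_n(h).
$$

Since $K-1\ge n/(2q)$ and $(2q)^{2/q}<3$, the last coefficient is at most $3q^{-3}$. So the last term in (11) is at most $\frac3{2q}\mathcal P_n(h)\le\frac25\mathcal P_n(h)$.

As $K\ge2$, inequalities (9) and (10) give

$$
\|F\|_{L^q(\mathbb T)}^2\le\|f\|_2^2+(q-2)\mathcal P_n(f)-\tfrac25\mathcal P_n(h).
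$$

Inserting both bounds in (11) yields $N_q(f)\le\mathcal P_n(f)$. This completes the proof of Theorem 3. ∎
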